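\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\X}{\mathfrak{X}}
\renewcommand{\S}{\mathfrak{S}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\gd}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Perf}{Perf}
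\newcommand{\sHom}{\underline{\mathrm{Hom}}}

\begin{document}

\title{A short proof of derived Kirwan surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Halpern-Leistner realizes the derived category of a GIT quotient as a semiorthogonal factor of the equivariant derived category. We give a short proof of this theorem in its original generality, which allows singular varieties, nonabelian groups and any number of strata.

The proof rests on one estimate: if $I$ is the ideal of a closed stratum and $F$ is an equivariant coherent sheaf, then the weights of the derived restriction of $I^nF$ to the fixed locus tend to infinity with $n$. This gives half of the decomposition, and Grothendieck duality gives the other half. Local cohomology, Koszul systems and the quantization theorem are not used, and one hypothesis of the original theorem is removed.
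\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a new proof of the main theorem of \cite{HL15}, which compares equivariant coherent sheaves on a variety with coherent sheaves on its GIT quotient.

Let a reductive group $G$ act on a projective-over-affine variety $X$, and fix a linearized ample line bundle. We write $\X = X/G$ and $\X^{ss} = X^{ss}/G$ for the quotient stacks. The unstable locus is a union of Kempf--Ness (KN) strata $S_1,\ldots,S_N$. Each stratum comes with a one-parameter subgroup $\lambda_i$ and a subvariety $Z_i \subset S_i$ which $\lambda_i$ fixes. If $X$ is smooth, let $\eta_i$ be the $\lambda_i$-weight along $Z_i$ of the determinant of the conormal bundle of $S_i$. The best known form of the theorem is the following.

\begin{thm}[{categorical Kirwan surjectivity, smooth case \cite[Theorem 1.1]{HL15}}] \label{thm_smooth}
Suppose that $X$ is smooth, and choose integers $w_1,\ldots,w_N$. Let $\G_w \subset \D^b(\X)$ consist of the complexes whose derived restriction to $Z_i$ has $\lambda_i$-weights in $[w_i,w_i+\eta_i)$ for every $i$. Then restriction $\G_w \to \D^b(\X^{ss})$ is an equivalence.
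\end{thm}

\begin{rem}
What we prove is the full statement \cite[Theorem 2.10]{HL15}, which is Theorem \ref{thm_main} below. It places $\G_w$ in a semiorthogonal decomposition, and it allows $X$ to be singular provided that the strata satisfy two conditions, (A) and (L+). In \cite{HL15} a stratum in a singular variety is also required to be induced from a stratum in a smooth ambient space. We do not need this hypothesis, which is called $(\dagger)$ there.
\end{rem}

The example to keep in mind is the cone over a projective variety, where the only stratum is the vertex. Let $I$ be its ideal, and let $F$ be a finitely generated graded module. In the sequence
\begin{equation} \label{eqn_basic}
0 \to I^nF \to F \to F/I^nF \to 0
\end{equation}
the last term is supported on the stratum, and for $n \gg 0$ the first term has a free resolution whose generators all have large weight. For a general stratum there are also functions of negative weight, so the weights could decrease without bound along an infinite resolution. Our main observation, Proposition \ref{prop_powers}, is that this does not happen: the derived restriction of $I^nF$ to $Z$ has weights $\geq n-c$, for a constant $c$ depending only on $F$.

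With this estimate, \eqref{eqn_basic} shows that $\D^b(\X)$ is generated by complexes of large weight and complexes supported on the stratum. That yields one semiorthogonal decomposition with two terms, and Grothendieck duality turns it into a second. Comparing the two isolates $\G_w$ and identifies it with a Verdier quotient, which is the derived category of the complement of the stratum.

The proof in \cite[Section 3]{HL15} goes through local cohomology. It uses $(\dagger)$ to approximate the local cohomology of the stratum by a Koszul system of perfect complexes. From this it deduces a generalization of Teleman's quantization theorem \cite{Te00}, which gives full faithfulness. It then bounds the weights of an arbitrary complex, and constructs two adjoint functors by showing that certain direct and inverse systems stabilize. Here all of these steps are replaced by Proposition \ref{prop_powers} and Lemma \ref{lem_duality}.

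Several other approaches are known. Ballard, Favero and Katzarkov \cite{BFK19} treated smooth $X$ independently of \cite{HL15}; both papers build on the grade restriction rules of \cite{HHP08, Se11}. Halpern-Leistner later removed (A) and (L+) by passing to derived stacks \cite{HL15b, HL20}. The general theorem there concerns right-bounded complexes, with variants for perfect complexes and for bounded complexes on quasi-smooth stacks under further hypotheses. Yeung \cite{Ye20} treats singular varieties with $G = \Gm$, using local cohomology and modules over preadditive categories. We do not reprove these extensions.

\subsection{Note on sources}

The closest model for our argument is Orlov's treatment of connected graded Gorenstein algebras \cite{Or09}, which truncates graded modules and then dualizes. Its formal part was isolated by Iyama and Yang \cite[Corollary 1.3]{IY20}. Grothendieck duality plays a similar role in \cite{AB10}, and it is used for quasi-smooth stacks in \cite{HL20}. For smooth $X$, the growth of the weights of $I^n/I^{n+1}$ goes back to \cite{Te00}, and it is the source of the Koszul systems of \cite{HL15}.

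The statements of Lemmas \ref{lem_stratum} and \ref{lem_push} are contained in \cite[Section 3.1 and Lemma 3.21]{HL15}, and the use of highest weight subsheaves comes from there. We prove both lemmas from scratch, the second by the filtration which underlies Quillen's fundamental spectral sequence \cite{Qu70}. What is new, to our knowledge, is Proposition \ref{prop_powers} for singular $X$ and the deduction of the theorem from it.

\subsection{Notation}

The ground field $k$ is algebraically closed of characteristic zero. Gothic letters denote quotient stacks by $G$. The categories $\D^b$ and $\D^-$ consist of bounded and right-bounded complexes with coherent cohomology, and a substack in the subscript imposes a condition on set-theoretic support. Pullbacks, pushforwards and $\sHom$ are derived. ``Generated'' means generated under shifts, cones and isomorphisms. As in \cite{HL15}, every assertion can be checked on homotopy categories, so we suppress dg-enhancements.

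Groups act on functions by $(g \cdot f)(x) = f(g^{-1}x)$. If $\Gm$ acts trivially on $Z$, an equivariant complex on $Z$ is the direct sum of its weight components. Its \emph{weights} are the integers for which the component is not acyclic.

We use three standard facts, none of which involves stratifications or weights.
\begin{itemize}
\item[(F1)] Suppose that full triangulated subcategories $\cT_-,\cT_+$, closed under isomorphisms, generate $\cT$ and satisfy $\Hom(\cT_+,\cT_-)=0$. Then every $F \in \cT$ lies in an exact triangle $F_+ \to F \to F_-$ with $F_\pm \in \cT_\pm$, and the functors $\cT_\pm \to \cT/\cT_\mp$ are equivalences \cite[Section 1]{BK89}. We write $\cT = \langle \cT_-,\cT_+ \rangle$, and similarly for semiorthogonal decompositions with more terms.
\item[(F2)] If $\S \subset \X$ is closed with complement $\V$, then restriction induces an equivalence $\D^b(\X)/\D^b_\S(\X) \simeq \D^b(\V)$ \cite[Lemma 2.12 and the remark after it]{AB10}.
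\item[(F3)] There is an $\omega \in \D^b(\X)$ whose underlying complex on $X$ is dualizing \cite[Proposition 2.18]{AB10}. For any dualizing complex, $\gd = \sHom(-,\omega)$ preserves $\D^b$, and $\gd\gd \simeq \mathrm{id}$ on $\D^-$. For a closed immersion $j$ the complex $j^!\omega$ is again dualizing, and on $\D^b$ one has $\gd j_\ast \simeq j_\ast \gd$ and $j^! \gd \simeq \gd j^\ast$. If $j$ is a regular embedding, then $j^!$ is $j^\ast$ tensored with the determinant of the normal bundle, up to a shift. See \cite[III.6, III.7, V.2]{Ha66}.
\end{itemize}

\section{The main theorem}

We recall the definitions, state the theorem, and reduce it to the case of one closed stratum. That case is proved in Section \ref{sect_stratum}.

\subsection{Kempf--Ness stratifications}

From now on $X$ is any quasiprojective variety with a linearizable action of a reductive group $G$. Let $\lambda : \Gm \to G$ be a one-parameter subgroup, and let $Z$ be open and closed in $X^\lambda$. Let $L$ be the stabilizer of $Z$ in the centralizer of $\lambda$, and put
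$$U = \{ g \in G \mid \lim_{t \to 0} \lambda(t) g \lambda(t)^{-1} = 1\}, \qquad P = U \rtimes L, \qquad Y = \{x \in X \mid \lim_{t\to 0} \lambda(t) x \in Z\}.$$
For the action of $\lambda$ by conjugation, $k[U]$ has weights $\leq 0$.

\begin{defn}[{cf.\ \cite[Definition 2.2]{HL15}}]
We call $S = G \cdot Y$ a \emph{closed KN stratum} if it is closed in $X$, with ideal $I$ say, and the following hold.
\begin{itemize}
\item[(S1)] $Y$ is $P$-stable, and the limit map $\pi : Y \to Z$ is affine and equivariant for $P \to L$. Thus $\cA := \pi_\ast \cO_Y$ has weights $\leq 0$, and its part of weight zero is $\cO_Z$.
\item[(S2)] The action map $G \times_P Y \to S$ is an isomorphism.
\item[(S3)] The sheaf $I \otimes_{\cO_X} \cO_Z = (I/I^2) \otimes_{\cO_S} \cO_Z$ has weights $\geq 1$.
\end{itemize}
A \emph{KN stratification} of a closed invariant subvariety $X^u$ is a decomposition $X^u = S_1 \cup \cdots \cup S_N$ in which each $S_i$ is a closed KN stratum of $X \setminus \bigcup_{l>i} S_l$. We put $X^{ss} = X \setminus X^u$.
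\end{defn}

The unstable locus of a projective-over-affine variety has such a stratification, with each $Z_i$ connected \cite{Ki84, DH98}. We denote the inclusions by
$$Z \xrightarrow{\ \sigma\ } S \xrightarrow{\ j\ } X,$$
so that $\sigma^\ast j^\ast$ is derived restriction from $X$ to $Z$. The two conditions on a stratum are these.
\begin{itemize}
\item[(A)] The map $\pi$ is a locally trivial bundle of affine spaces.
\item[(L+)] The restriction $\sigma^\ast \bL_{S/X}$ of the cotangent complex has weights $\geq 0$.
\end{itemize}
We use (A) only through two consequences: \emph{$\pi$ is flat, and $\sigma$ is a regular embedding}. The second holds because $Z \subset Y$ is a section of a smooth morphism, while $Y \subset S$ is a fiber of the flat map $S \to G/P$ given by (S2), whose target is smooth.

\subsection{Statement of the theorem and reduction to one stratum}

For a locally closed stratum, $j_i^! = \sHom(\cO_{S_i},-)$ is computed on an invariant open set in which $S_i$ is closed.

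\begin{defn}
Given a KN stratification and integers $w = (w_1,\ldots,w_N)$, define full triangulated subcategories
\begin{align*}
\D^b(\X)_{\geq w} &= \{ F \in \D^b(\X) \mid \sigma_i^\ast j_i^\ast F \text{ has $\lambda_i$-weights} \geq w_i \text{ for all } i \}, \\
\D^b(\X)_{< w} &= \{ F \in \D^b(\X) \mid \sigma_i^\ast j_i^! F \text{ has $\lambda_i$-weights} < w_i \text{ for all } i \}, \\
\G_w &= \D^b(\X)_{\geq w} \cap \D^b(\X)_{<w}.
\end{align*}
On $\D^b_{\X^u}(\X)$ and $\Perf_{\X^u}(\X)$, the subscripts $\geq w$ and $<w$ denote intersection with these categories.
\end{defn}

\begin{thm}[derived Kirwan surjectivity] \label{thm_main}
If every stratum satisfies \textup{(A)} and \textup{(L+)}, then
\begin{gather}
\D^b_{\X^u}(\X) = \langle \D^b_{\X^u}(\X)_{<w}, \D^b_{\X^u}(\X)_{\geq w} \rangle, \label{eqn_sod_support} \\
\D^b(\X) = \langle \D^b_{\X^u}(\X)_{<w}, \G_w, \D^b_{\X^u}(\X)_{\geq w} \rangle, \label{eqn_sod_main}
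\end{gather}
and restriction $\G_w \to \D^b(\X^{ss})$ is an equivalence. Moreover,
$$\Perf_{\X^u}(\X)_{\geq v} \otimes^L \D^b_{\X^u}(\X)_{\geq w} \subset \D^b_{\X^u}(\X)_{\geq v+w}.$$
\end{thm}

The proof uses Theorem \ref{thm_one_stratum}, the case of a single stratum.

\begin{proof}
The last assertion holds because derived restriction to $Z_i$ commutes with tensor products, and weights add.

By (S2), partitioning the connected components of $Z_i$ into $L_i$-orbits partitions $S_i$ into open and closed pieces. Each piece is a KN stratum satisfying (A) and (L+). Listing the pieces separately, all with the integer $w_i$, changes none of the categories above. So we may assume that every $Z_i/L_i$ is connected.

We use induction on $N$, the case $N=0$ being trivial. Let $\V = \X \setminus \S_N$ and $\V^u = \V \cap \X^u$. Theorem \ref{thm_one_stratum}, applied to $S_N$ and $w_N$, gives $\D^b(\X) = \langle \cC_-,\cG,\cC_+ \rangle$. Here $\cC_\pm$ restrict to zero on $\V$, and restriction $\cG \to \D^b(\V)$ is an equivalence. Transport the decomposition \eqref{eqn_sod_main} of $\D^b(\V)$ through this equivalence. The weight conditions for $i<N$ depend only on the restriction to $\V$, so the result has the form $\cG = \langle \cG_-,\G_w,\cG_+ \rangle$. Hence
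$$\D^b(\X) = \langle \cC_-,\cG_-,\G_w,\cG_+,\cC_+ \rangle,$$
and restriction $\G_w \to \D^b(\X^{ss})$ is an equivalence.

A complex $F$ lies in $\D^b_{\X^u}(\X)_{<w}$ if and only if $\sigma_N^\ast j_N^! F$ has weights $<w_N$ and $F|_\V \in \D^b_{\V^u}(\V)_{<w}$. By Theorem \ref{thm_one_stratum} the first condition says that $F \in \langle \cC_-,\cG \rangle$. The second then says that the component of $F$ in $\cG$ lies in $\cG_-$. Thus $\D^b_{\X^u}(\X)_{<w} = \langle \cC_-,\cG_- \rangle$, and in the same way $\D^b_{\X^u}(\X)_{\geq w} = \langle \cG_+,\cC_+ \rangle$. This proves \eqref{eqn_sod_main}. If $F$ is supported on $\X^u$, its component in $\G_w$ restricts to zero on $\X^{ss}$ and therefore vanishes. This proves \eqref{eqn_sod_support}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_smooth}]
If $X$ is smooth, then $Z_i$ is smooth and (A) holds by Bia{\l}ynicki-Birula's theorem \cite{BB73}. So $S_i$ is smooth by (S2), and $j_i$ is a regular embedding. Its cotangent complex is the shifted conormal bundle, so (L+) follows from (S3). By (F3), the weights of $\sigma_i^\ast j_i^! F$ are those of $\sigma_i^\ast j_i^\ast F$ lowered by $\eta_i$. The two definitions of $\G_w$ therefore agree, and Theorem \ref{thm_main} applies.
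\end{proof}

\section{Weights along a closed stratum} \label{sect_stratum}

In this section $S \subset X$ is one closed KN stratum which satisfies (A) and (L+), with $Z/L$ connected, and $\V = \X \setminus \S$. We first study complexes on $\S$ and their pushforwards to $\X$. We then prove the estimate for $I^nF$ and compute the effect of duality on weights. The decomposition of $\D^b(\X)$ follows formally from these four statements.

\subsection{Coherent sheaves on \texorpdfstring{$\S$}{S}}

By (S2) we have $\S \simeq Y/P$. We may therefore regard a complex $M$ on $\S$ as a $P$-equivariant complex on $Y$. Then $\sigma^\ast M$ is its derived restriction from $Y$ to $Z$, and $\pi_\ast M$ is a complex of graded $\cA$-modules on $Z$. On $\D^b(\S)$ and $\D^-(\S)$, the subscripts $\geq w$ and $<w$ will refer to the weights of $\sigma^\ast M$.

\begin{lem} \label{lem_stratum}
For every integer $w$ the following hold.
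\begin{enumerate}
\item A complex $M \in \D^b(\S)$ lies in $\D^b(\S)_{<w}$ if and only if $\pi_\ast M$ has weights $<w$.
\item $\Hom(\D^-(\S)_{\geq w}, \D^b(\S)_{<w}) = 0$.
\item $\D^b(\S)_{<w}$ and $\D^b(\S)_{\geq w}$ generate $\D^b(\S)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a closed point $z \in Z$ and $M \in \D^-(\S)$, put $A = \cA_z$ and $M_z = (\pi_\ast M)_z$. The ring $A$ is Noetherian and nonpositively graded, and $A_0 = \cO_{Z,z}$ is local. So $M_z$ has a minimal resolution by finite graded free $A$-modules. The generators of this resolution give a basis for the cohomology of $M_z \otimes^L_A k = (\sigma^\ast M)_z \otimes^L_{A_0} k$. In particular, the weight of each generator is a weight of $\sigma^\ast M$.

(1) If $\sigma^\ast M$ has weights $<w$, then so does every term of the minimal resolution of each $M_z$, and hence so does $\pi_\ast M$. For the converse, compute $(\sigma^\ast M)_z = M_z \otimes_A^L A_0$ with a free resolution of $A_0$ whose terms have weights $\leq 0$.

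(2) Let $M \in \D^-(\S)_{\geq w}$. By (1) it suffices to show that $R\Hom(M,M')=0$ when $M'$ is a coherent sheaf and $\pi_\ast M'$ has weights $<w$. The minimal resolutions show that $\pi_\ast \sHom(M,M')$ has negative weights. Hence each $P$-module $W = H^q(Y,\sHom(M,M'))$ has negative weights. The group cohomology $H^p(U,W)$ is a subquotient of $k[U]^{\otimes p} \otimes W$, so it has negative weights too. Thus $H^p(P,W) = H^p(U,W)^L = 0$ for all $p$ and $q$, and $R\Hom(M,M') = 0$.

(3) It suffices to treat a nonzero coherent sheaf $M$. We use induction on the highest weight $n$ of $\pi_\ast M$. If $n<w$, apply (1). Otherwise let $E \subset \pi_\ast M$ be the part of weight $n$, which is a coherent $L$-equivariant $\cO_Z$-module. The coaction $\pi_\ast M \to k[U] \otimes \pi_\ast M$ preserves weights and $k[U]$ has weights $\leq 0$, so $E$ is stable under $U$ as well. We obtain a $P$-equivariant map $\pi^\ast E \to M$ which is an isomorphism in weights $\geq n$. The inductive hypothesis applies to its kernel and cokernel. Finally, $\pi$ is flat, so the derived restriction of the sheaf $\pi^\ast E$ to $Z$ is $E$. Hence $\pi^\ast E \in \D^b(\S)_{\geq w}$.
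\end{proof}

\subsection{Property (L+) and pushforward}

Property (L+) enters only through the next lemma.

\begin{lem} \label{lem_push}
If $M \in \D^b(\S)_{\geq w}$, then $j_\ast M \in \D^b(\X)_{\geq w}$.
\end{lem}

\begin{proof}
Each weight component of $\sigma^\ast j^\ast j_\ast M$ is right-bounded with coherent cohomology. By Nakayama's lemma, its vanishing can be tested on derived fibers at closed points $z \in Z$. Since the action is linearizable, $z$ has a $\lambda$-stable affine neighborhood $\Spec R \subset X$. Put $\bar{R} = R/I$, regard $M$ as a complex of graded $\bar{R}$-modules, and let $k$ be the residue field at $z$. We must show that $\Tor^R_\ast(M,k)$ has weights $\geq w$. In the change of rings spectral sequence
$$\Tor_p^{\bar{R}}(M,k) \otimes_k \Tor^R_q(\bar{R},k) \Longrightarrow \Tor^R_{p+q}(M,k)$$
the first factor has weights $\geq w$. So it suffices to show that the second has weights $\geq 0$.

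Resolve $\bar{R}$ by a commutative dg-$R$-algebra which is free on $\lambda$-homogeneous variables of positive homological degree. Tensoring it with $k$ gives a dg-algebra $C$ with homology $\Tor^R_\ast(\bar{R},k)$. The variables generate an ideal $J \subset C$, which is a dg-ideal because $I$ vanishes at $z$. By the construction of the cotangent complex in characteristic zero, $J/J^2 \simeq \bL_{\bar{R}/R} \otimes^L_{\bar{R}} k$. By (L+), its homology has weights $\geq 0$. The same then holds for $J^n/J^{n+1} = \Sym^n(J/J^2)$, which is a direct summand of $(J/J^2)^{\otimes n}$. The $J$-adic filtration is finite in each homological degree, so the homology of $C$ has weights $\geq 0$.
\end{proof}

\subsection{Powers of the ideal of \texorpdfstring{$\S$}{S}}

\begin{prop} \label{prop_powers}
For every coherent sheaf $F$ on $\X$ there is an integer $c$ such that $I^nF \in \D^b(\X)_{\geq n-c}$ for all $n \geq 0$.
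\end{prop}

\begin{proof}
Consider the coherent $\lambda$-equivariant $\cO_Z$-modules
$$T_{p,n} = \Tor_p^{\cO_X}(I^nF,\cO_Z), \qquad Q_{p,n} = \Tor_p^{\cO_S}(I^nF/I^{n+1}F,\cO_Z).$$
We need a bound for the weights of $T_{p,n}$ which is uniform in $p$. We first prove one which is not:
\begin{equation} \label{eqn_nonuniform}
\text{for each $p$ there is a $c_p$ such that $T_{p,n}$ and $Q_{p,n}$ have weights $\geq n-c_p$ for all $n$.}
\end{equation}
The module $\bigoplus_n I^nF$ is finitely generated over the Rees algebra $\bigoplus_n I^n$, which is Noetherian and generated in degree one. Resolving $\cO_Z$ locally by finite free $\cO_X$-modules exhibits $\bigoplus_n T_{p,n}$ as a subquotient of a finite sum of copies of this module. So $\bigoplus_n T_{p,n}$ is also finitely generated, and the equivariant multiplication map
$$(I \otimes_{\cO_X} \cO_Z) \otimes_{\cO_Z} T_{p,n} \to T_{p,n+1}$$
is surjective for $n \gg 0$. From then on, by (S3), the lowest weight rises by at least one at each step. The same argument applies to $Q_{p,n}$, with the module $\bigoplus_n I^nF/I^{n+1}F$ and a resolution of $\cO_Z$ over $\cO_S$. This proves \eqref{eqn_nonuniform}.

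Since $\sigma$ is a regular embedding, there is a $d$ such that $Q_{p,n}=0$ for all $p>d$ and all $n$. Put $c = \max(c_0,\ldots,c_d)$. Then $I^nF/I^{n+1}F \in \D^b(\S)_{\geq n-c}$ for all $n$. Applying Lemma \ref{lem_push} to the successive quotients, we get
$$I^nF/I^mF \in \D^b(\X)_{\geq n-c} \qquad \text{for all } m \geq n.$$
Now fix $p$ and $n$, and choose $m \geq n$ with $m-c_p \geq n-c$. In the exact sequence
$$T_{p,m} \to T_{p,n} \to \Tor_p^{\cO_X}(I^nF/I^mF,\cO_Z)$$
both outer terms have weights $\geq n-c$. Hence so does $T_{p,n}$.
\end{proof}

\begin{ex}
Let $G = \Gm$ and $X = \Spec k[x,y_1,\ldots,y_r]/(xy_1\cdots y_r)$, where $x$ has weight $1$ and each $y_i$ has weight $-1$. The ideal $I=(x)$ defines a stratum which satisfies (A), and $Z$ is the origin. For $n \geq 1$, the minimal resolution of $I^n$ alternates multiplication by $y_1\cdots y_r$ and by $x$. Its generators have weights
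$$n,\quad n-r,\quad n-r+1,\quad n-2r+1,\quad n-2r+2,\quad \ldots$$
For $r=1$, Property (L+) holds, and these weights are all $\geq n-1$. For $r \geq 2$, Property (L+) fails, and they are unbounded below. So \eqref{eqn_nonuniform} cannot in general be made uniform without (L+).
\end{ex}

\subsection{Duality}

Fix a dualizing complex $\omega$ on $\X$. We write $\gd$ for the duality functors defined by $\omega$ on $\X$ and by $j^!\omega$ on $\S$.

\begin{lem} \label{lem_duality}
There is an integer $b$ such that, for every $w$, the functor $\gd$ exchanges $\D^b(\S)_{\geq w}$ with $\D^b(\S)_{<b+1-w}$, and exchanges $\D^b(\X)_{\geq w}$ with $\D^b(\X)_{<b+1-w}$.
\end{lem}

\begin{proof}
Put $\Omega = \sigma^\ast j^! \omega$. As $\sigma$ is a regular embedding, $\Omega$ agrees with $\sigma^! j^! \omega$ up to a line bundle and a shift, so it is a dualizing complex on the scheme $Z$. On a connected component of $Z$ its endomorphism ring is therefore the ring of functions, which has no nontrivial idempotents. Hence $\Omega$ has a single weight on each component. Since $L$ centralizes $\lambda$ and permutes the components transitively, this weight is the same on all of them. Call it $b$.

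Let $M \in \D^-(\S)$. Because $\cO_Z$ is a perfect $\cO_S$-module, the canonical map
$$\sigma^\ast \gd M = \sigma^\ast \sHom_S(M,j^!\omega) \longrightarrow \sHom_Z(\sigma^\ast M,\Omega)$$
is an isomorphism. So the component of $\sigma^\ast \gd M$ of weight $b-n$ is dual to the component of $\sigma^\ast M$ of weight $n$, and by biduality one vanishes if and only if the other does. Thus $\sigma^\ast M$ has weights $\geq w$ if and only if $\sigma^\ast \gd M$ has weights $<b+1-w$. Since $\gd$ is an involution, this proves the claim for $\S$. For $\X$, take $M = j^\ast F$ and use $\gd j^\ast F \simeq j^! \gd F$.
\end{proof}

\subsection{The semiorthogonal decomposition}

\begin{thm} \label{thm_one_stratum}
For every integer $w$ there are semiorthogonal decompositions
\begin{gather*}
\D^b(\X)_{<w} = \langle \D^b_\S(\X)_{<w},\G_w \rangle, \qquad \D^b(\X)_{\geq w} = \langle \G_w,\D^b_\S(\X)_{\geq w} \rangle, \\
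\D^b(\X) = \langle \D^b_\S(\X)_{<w},\G_w,\D^b_\S(\X)_{\geq w} \rangle,
\end{gather*}
and restriction $\G_w \to \D^b(\V)$ is an equivalence.
\end{thm}

\begin{proof}
Let $\cC_{<w}$ and $\cC_{\geq w}$ be the subcategories generated by $j_\ast \D^b(\S)_{<w}$ and $j_\ast \D^b(\S)_{\geq w}$. Put $w' = b+1-w$. Since $\gd$ commutes with $j_\ast$, Lemma \ref{lem_duality} shows that it exchanges $\cC_{\geq w}$ with $\cC_{<w'}$, and $\cC_{<w}$ with $\cC_{\geq w'}$. Lemma \ref{lem_push} for $w$, and the dual of Lemma \ref{lem_push} for $w'$, give
\begin{equation} \label{eqn_inclusions}
\cC_{\geq w} \subset \D^b(\X)_{\geq w}, \qquad \cC_{<w} \subset \D^b(\X)_{<w}.
\end{equation}

By adjunction and Lemma \ref{lem_stratum}(2), we have $\Hom(\D^b(\X)_{\geq w},\cC_{<w})=0$. A coherent sheaf supported on $\S$ is killed by a power of $I$, so $j_\ast \D^b(\S)$ generates $\D^b_\S(\X)$. Lemma \ref{lem_stratum}(3) and (F1) now give
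\begin{equation} \label{eqn_support}
\D^b_\S(\X) = \langle \cC_{<w},\cC_{\geq w} \rangle.
\end{equation}

Let $F$ be any coherent sheaf on $\X$. For $n \gg 0$ we have $I^nF \in \D^b(\X)_{\geq w}$ by Proposition \ref{prop_powers}, while $F/I^nF \in \D^b_\S(\X)$. In view of \eqref{eqn_inclusions} and \eqref{eqn_support}, it follows that $\cC_{<w}$ and $\D^b(\X)_{\geq w}$ generate $\D^b(\X)$. This proves the first of the decompositions
\begin{equation} \label{eqn_two_halves}
\D^b(\X) = \langle \cC_{<w},\D^b(\X)_{\geq w} \rangle, \qquad \D^b(\X) = \langle \D^b(\X)_{<w},\cC_{\geq w} \rangle.
\end{equation}
The second is the image under $\gd$ of the first one for $w'$.

Decompose an object of $\D^b(\X)_{<w}$ by the first of these. By \eqref{eqn_inclusions}, its component in $\D^b(\X)_{\geq w}$ still lies in $\D^b(\X)_{<w}$, and hence in $\G_w$. The second decomposition treats an object of $\D^b(\X)_{\geq w}$ in the same way. So
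$$\D^b(\X)_{<w} = \langle \cC_{<w},\G_w \rangle, \qquad \D^b(\X)_{\geq w} = \langle \G_w,\cC_{\geq w} \rangle, \qquad \D^b(\X) = \langle \cC_{<w},\G_w,\cC_{\geq w} \rangle.$$
By \eqref{eqn_support}, an object supported on $\S$ has no component in $\G_w$. Hence $\D^b_\S(\X)_{<w} = \cC_{<w}$ and $\D^b_\S(\X)_{\geq w} = \cC_{\geq w}$, and these are the required decompositions.

Finally, take the Verdier quotient of $\D^b(\X)$ first by $\cC_{\geq w}$ and then by $\cC_{<w}$. By (F1) and \eqref{eqn_support}, the functor $\G_w \to \D^b(\X)/\D^b_\S(\X)$ is an equivalence. By (F2), so is restriction $\G_w \to \D^b(\V)$.
\end{proof}

\begin{rem}
For bounded complexes, the quantization theorem \cite[Theorem 3.29]{HL15} now follows. If $F \in \D^b(\X)_{\geq w}$ and $F' \in \D^b(\X)_{<w}$, then replacing both by their components in $\G_w$ changes neither $R\Hom(F,F')$ nor their restrictions to $\V$. Therefore $R\Hom_\X(F,F') \simeq R\Hom_\V(F|_\V,F'|_\V)$.
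\end{rem}

\end{document}
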